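\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\SL}{\mathrm{SL}}
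\numberwithin{equation}{section}

\title{The index and the position of optimal destabilizing centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp subadjunction inequality for the optimal destabilizing centers of a K-unstable log Fano pair. It gives an optimal lower bound for the stability threshold in terms of the dimension of such a center. On a Fano manifold, we also show that every invariant of the anticanonical fundamental forms gives a lower bound for the $\beta$-invariants of all divisors at the corresponding finite level.
\end{abstract}

\maketitle

\section{Introduction}

A log Fano pair $(X,\Delta)$ is K-unstable exactly when its stability threshold $\delta(X,\Delta)$ is less than $1$ \cite{FO,BJ}. The centers of the valuations computing the threshold are then called optimal destabilizing centers. Zhuang \cite{Zhu} proved that one of them is contained in all the others, and used similar ideas to show that K-stability can be tested equivariantly. To use these centers in examples, one needs to know which varieties they can be and where they can lie. This paper proves one general result on each question.

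These results fall short of the problem that motivated them, the conjecture that every smooth Fano complete intersection is K-polystable (see \cite{XZ,CDD}). We do not prove that conjecture, and we claim no new case of it.

We work over $\bC$. Suppose that $-(K_X+\Delta)\sim_\bQ rH$, where $H$ is a globally generated Cartier divisor, and let $\delta=\delta(X,\Delta)<1$. Kawamata's subadjunction, applied to basis type divisors, shows that an optimal destabilizing center has Fano index at least $(1-\delta)r$ in a generalized sense. Our first result replaces this number by the best possible one.

\begin{thm}[=Theorem \ref{thm:index}]\label{main:index}
Let $(X,\Delta)$ be a K-unstable log Fano pair of dimension $n$, with $H$, $r$ and $\delta$ as above. Set
\[
\iota=\frac{(1-\delta)\,r\,(n+1)}{n+1-\delta r}.
\]
Then every optimal destabilizing center $Z$ is normal and satisfies $\dim Z\ge \iota-1$. If $\dim Z>0$, then $-K_Z-sH|_Z$ is $\bQ$-linearly equivalent to an effective divisor for every rational $s<\iota$.
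\end{thm}

The gain is largest when the index is large. For example, if $r=n+1-e$ and $\delta\le 1-\epsilon$, then
\[
\frac{\iota}{n+1}=1-\frac{e}{n+1-\delta r}\ge 1-\frac{e}{\epsilon(n+1)}.
\]
So $Z$ has codimension at most $e/\epsilon$, whatever the dimension of $X$.

\begin{cor}[=Corollary \ref{cor:delta}]\label{main:delta}
In the setting of Theorem \ref{main:index}, let $k=\dim Z$. Then
\[
\delta(X,\Delta)\ge \frac{(n+1)(r-k-1)}{r(n-k)} .
\]
If $k<\iota$, and in particular if equality holds, then $(Z,H|_Z)\cong(\bP^k,\cO(1))$.
\end{cor}

Equality occurs for all $0\le k\le n-2$; see Example \ref{ex:sharp}.

Our second result concerns a Fano manifold $X$. The leading terms at $x\in X$ of the sections of $-mK_X$ span a graded subspace of $\Sym\,\Omega_{X,x}$. Its graded pieces are the fundamental forms of $|-mK_X|$ at $x$. Let $s_m$ be the $m$-th expected vanishing order $S_m(\ord_x)$ at a general point $x$.

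\begin{thm}[=Theorem \ref{thm:wronskian}]\label{main:wronskian}
Let $X$ be a Fano manifold of dimension $n$. Assume that $|-mK_X|$ is very ample and that its fundamental forms at a general point are $\SL_n$-semistable. Then $s_m\le n$. Moreover, every homogeneous invariant $f$ of positive degree that is nonzero on these forms defines an effective divisor
\[
\Phi_f\sim_\bQ-\Big(1-\frac{s_m}{n}\Big)K_X
\]
such that, for every divisor $E$ over $X$,
\[
S_m(E)\le \frac{s_m}{n}\,A_X(E)+\ord_E(\Phi_f).
\]
\end{thm}

Thus a single divisor controls all $m$-basis type divisors at once.

\begin{cor}[=Corollary \ref{cor:position}]\label{main:position}
Let $x$ be a point of a Fano manifold $X$. Assume that, for infinitely many $m$, the fundamental forms of $|-mK_X|$ at $x$ have the generic dimensions and are semistable. Then the blowup of $x$ computes the local stability threshold $\delta_x(X)$, and $\delta_x(X)\ge1$. In particular, no optimal destabilizing center passes through $x$.
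\end{cor}

We now describe the ideas and their sources. The proof of Theorem \ref{main:index} uses the optimal degeneration of Blum, Liu and Zhou \cite{BLZ} and Liu, Xu and Zhuang \cite{LXZ}. Its coordinate ring is Cohen--Macaulay. Let $j$ be the height of the ideal generated by the linear forms of weight zero. The ring is then free over a polynomial ring in $j$ such forms, so there are basis type divisors containing $j$ general members of $|H|$. For a single divisor this is the compatibility idea of Abban and Zhuang \cite{AZ}. On the degeneration, these divisors force $j\ge\iota$. On $X$, the $j$ members do not contain $Z$, so they can be discarded before applying subadjunction. We isolate $Z$ by the tie-breaking argument of \cite[Section 3]{Zhu}.

Theorem \ref{main:wronskian} combines two classical tools: Wronskians of linear series, and Bogomolov's use of invariant polynomials to turn semistable tensors into sections of line bundles. The link with K-stability is that logarithmic derivatives along $E$ do not lower $\ord_E$. The closest earlier criterion known to us is that of Gibbs stability (see \cite{FO}), which uses a determinant on a large power of $X$ in place of a divisor on $X$.

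Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:index} proves Theorem \ref{main:index} and Corollary \ref{main:delta}. Section \ref{sec:position} proves Theorem \ref{main:wronskian} and Corollary \ref{main:position}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability thresholds}

Let $(X,\Delta)$ be a projective klt pair and $L$ an ample Cartier divisor. An $m$-basis type divisor of $L$ is a divisor
\[
\frac1{mN_m}\sum_{i=1}^{N_m}\{\sigma_i=0\},
\]
where $\sigma_1,\dots,\sigma_{N_m}$ is a basis of $H^0(X,mL)$. For a valuation $v$, let $S_m(v)$ be the maximum of $v(D)$ over all such divisors $D$. It is attained by any basis compatible with the filtration induced by $v$. Put $S(v)=\lim_m S_m(v)$.

Let $\delta_m(L)$ be the least log canonical threshold of an $m$-basis type divisor. By \cite{BJ},
\[
\lim_{m\to\infty}\delta_m(L)=\delta(L):=\inf_E\frac{A_{X,\Delta}(E)}{S(E)}.
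\]
The local threshold $\delta_x(L)$ is the same infimum, taken over the divisors whose center contains $x$. If $-(K_X+\Delta)\sim_\bQ rL$, then $\delta(X,\Delta)=\delta(L)/r$. We take $L=H$ in Section \ref{sec:index} and $L=-K_X$ in Section \ref{sec:position}.

\subsection{Optimal degenerations}

\begin{thm}[\cite{BLX,BLZ,LXZ}]\label{thm:optimal}
Let $(X,\Delta)$ be a K-unstable log Fano pair.
\begin{enumerate}
\item Every valuation computing $\delta(X,\Delta)$ is quasi-monomial and has a finitely generated associated graded ring.
\item A prime divisor $E$ computing $\delta(X,\Delta)$ is an lc place of a $\bQ$-complement. It induces a special test configuration whose central fiber $(X_0,\Delta_0)$ satisfies $\delta(X_0,\Delta_0)=\delta(X,\Delta)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:divisorial}
Every optimal destabilizing center is the center of a prime divisor computing $\delta(X,\Delta)$.
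\end{lem}

\begin{proof}
Let $v$ compute the threshold. Write it as a monomial valuation with positive, rationally independent weights. By finite generation, the monomial valuations with nearby weights have the same associated graded ring \cite[Lemma 2.10]{LX}. Hence $S$ is linear near $v$, as is $A_{X,\Delta}$. The linear function $A_{X,\Delta}-\delta(L)S$ is nonnegative near $v$ and zero at $v$, so it vanishes there identically. A nearby rational weight gives the required divisor, with the same center as $v$.
\end{proof}

We also use two standard facts.
\begin{enumerate}
\item[(A)] On a klt germ of dimension $j$, the maximal ideal has log canonical threshold at most $j$ \cite[Theorem 18.22]{K+}.
\item[(B)] Let $(X,\Theta)$ be a projective pair that is klt outside a normal subvariety $Z$. Suppose it is lc at the generic point of $Z$ and has a unique lc place with center $Z$. Then for every ample $\bQ$-divisor $M$ there is $\Theta_Z\ge0$ with $(K_X+\Theta+M)|_Z\sim_\bQ K_Z+\Theta_Z$. This is Kawamata's subadjunction; see \cite[Section 8.6]{Kol}. If the underlying pair $(X,\Delta)$, with $\Delta\le\Theta$, is klt, then uniqueness of the lc place can be arranged by an arbitrarily small perturbation of $\Theta$ \cite[Section 8.7]{Kol}.
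\end{enumerate}

\section{The index of an optimal destabilizing center}\label{sec:index}

In this section $(X,\Delta)$ is a K-unstable log Fano pair of dimension $n$, and $-(K_X+\Delta)\sim_\bQ rH$ with $H$ Cartier and globally generated. Set
\[
\lambda=\delta(H)=r\,\delta(X,\Delta),\qquad \tau=\frac{\lambda}{n+1},\qquad \iota=\frac{r-\lambda}{1-\tau}.
\]
Since $\lambda<r\le n+1$, we have $\tau<1$. This $\iota$ agrees with the one in the introduction.

\begin{thm}\label{thm:index}
Every optimal destabilizing center $Z$ is normal and satisfies $\dim Z\ge\iota-1$. If $\dim Z>0$, then $-K_Z-sH|_Z$ is $\bQ$-linearly equivalent to an effective divisor for every rational $s<\iota$.
\end{thm}

By Lemma \ref{lem:divisorial}, $Z$ is the center of some $v=\ord_E$ with $A_{X,\Delta}(v)=\lambda S(v)$. Let $R=\bigoplus_m H^0(X,mH)$, and let
\[
B=\gr_vR=\bigoplus_{m,\chi\ge0}B_{m,\chi},
\]
where $m$ is the degree and $\chi$ is the value of $v$. We write $B_m=\bigoplus_\chi B_{m,\chi}$. Then $X_0=\Proj\,B$ is the central fiber in Theorem \ref{thm:optimal}.

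The weight zero subring $B^0=\bigoplus_mB_{m,0}$ is the quotient of $R$ by the ideal of $Z$. A Veronese subring of $B^0$ is the ring of $\bG_m$-invariants of a section ring of the normal variety $X_0$. Hence $Z=\Proj\,B^0$ is normal.

Let $\fa\subseteq B$ be the ideal generated by $B_{1,0}$, and let $j$ be its height. Since $H$ is ample and globally generated, $B^0$ is finite over the subring generated by $\dim Z+1$ general elements of $B_{1,0}$. Krull's theorem therefore gives
\begin{equation}\label{eq:height}
1\le j\le \dim Z+1\le n .
\end{equation}

\begin{lem}\label{lem:free}
Let $G_1,\dots,G_j\in R_1$ be general, with initial forms $g_1,\dots,g_j\in B_{1,0}$. Then $B$ is a free $\bC[g_1,\dots,g_j]$-module with a bihomogeneous basis $\{f_\beta\}$. In the resulting basis $\{g^\alpha f_\beta\}$ of $B_m$, the average of each exponent $\alpha_i$ is $mc_m$, where $c_m\to\frac1{n+1}$.
\end{lem}

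\begin{proof}
Since $E$ is an lc place of a complement, there is a birational morphism $\pi\colon Y\to X$, with $Y$ of Fano type, on which $E$ appears as a divisor. We may take $Y$ to be $\bQ$-factorial. The extended Rees algebra of $v$ is
\[
\bigoplus_{m\ge0,\ \chi\in\bZ}H^0\big(Y,m\pi^*H-\max\{\chi,0\}E\big)\,t^{-\chi}.
\]
If $E$ is exceptional, this is the multisection ring of $\pi^*H$ and $-E$. If $E$ lies on $X$, it is the subring $\bigoplus_{m,\chi}\cF_v^\chi R_m t^{-\chi}$ of that ring, and $B$ is the quotient of $\bigoplus_{m,\chi\ge0}H^0(Y,m\pi^*H-\chi E)$ by the ideal $\bigoplus_{m,\chi\ge0}H^0(Y,m\pi^*H-(\chi+1)E)$.

Multisection rings of varieties of Fano type are of klt type \cite{GOST}, and so are Cohen--Macaulay. This proves that $B$ is Cohen--Macaulay when $E$ is exceptional, since $B$ is the quotient of the extended Rees algebra by $t$.

The following argument covers both cases. Let $(\cX,\Delta_\cX)$ be the special test configuration. Let $\mathcal H$ be the closure in $\cX$ of $\{G_1=0\}\times\bG_m$. It is an ample $\bQ$-Cartier Weil divisor, and the extended Rees algebra is $\bigoplus_mH^0(\cX,m\mathcal H)$. The pair $(\cX,\Delta_\cX)$ is klt and log Fano over $\mathbb A^1$. The sheaves $\cO_\cX(m\mathcal H)$ are therefore Cohen--Macaulay \cite[Corollary 5.25]{KM}, so they restrict to the divisorial sheaves $\cO_{X_0}(mH_0)$, where $H_0=\mathcal H|_{X_0}$. Kawamata--Viehweg vanishing gives $B_m=H^0(X_0,mH_0)$. Together with Serre duality, it also gives $H^i(X_0,mH_0)=0$ for $0<i<n$ and all $m\in\bZ$. Hence $B$ is Cohen--Macaulay.

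Since $\fa$ has height $j$, the general elements $g_1,\dots,g_j$ form a regular sequence. So $B$ is free over $\bC[g_1,\dots,g_j]$, and any lift of a bihomogeneous basis of $B/(g_1,\dots,g_j)$ is a basis. The basis elements of $B_m$ with $\alpha_i\ge a$ form a basis of $g_i^aB_{m-a}$. Thus
\[
c_m=\frac{1}{m\dim B_m}\sum_{a\ge1}\dim B_{m-a}\longrightarrow\frac1{n+1}. \qedhere
\]
\end{proof}

Fix $l>0$ such that $lH_0$ is Cartier, and let $\fb\subseteq\cO_{X_0}$ be the base ideal of $B_{l,0}$. For a valuation $u$ on $X_0$, put $\theta(u)=u(\fb)/l$. Since $B^0$ is integral over $\bC[B_{1,0}]$, we have
\[
\theta(u)=\min_{g\in B_{1,0}}u(g)=\min_{m>0}\ \min_{g\in B_{m,0}}\frac{u(g)}m .
\]
The next lemma strengthens the inequality $A\ge\lambda S$ on $X_0$. It is a form of the twisted K-semistability in \cite{BLZ}.

\begin{lem}\label{lem:twist}
Every $\bG_m$-invariant divisorial valuation $u$ on $X_0$ satisfies
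\[
A_{X_0,\Delta_0}(u)\ge\lambda S(u)+(r-\lambda)\,\theta(u).
\]
\end{lem}

\begin{proof}
For an integer $N>0$, let $u_N$ be the twist of $u$ defined by $u_N(\phi)=u(\phi)+N\chi$ on rational functions $\phi$ of weight $\chi$. For $0\ne g\in B_{m,\chi}$ we have
\[
u_N(g)=u(g)+N\chi-m\theta_N,\qquad\text{where}\quad \theta_N=\inf_{m',\chi'}\ \inf_{0\neq g'\in B_{m',\chi'}}\frac{u(g')+N\chi'}{m'}.
\]
The infimum can be computed on finitely many generators of $B$. Hence $\theta_N=\theta(u)$ for $N\gg0$. Averaging over a basis gives
\[
S(u_N)=S(u)+NS(v)-\theta_N .
\]
Under the canonical linearization of $-(K_{X_0}+\Delta_0)$, the space $B_{m,\chi}$ has weight $\chi-\frac mrA_{X,\Delta}(v)$. The formula for the log discrepancy of a twist \cite[Section 3]{Li} then reads
\[
A_{X_0,\Delta_0}(u_N)=A_{X_0,\Delta_0}(u)+NA_{X,\Delta}(v)-r\theta_N .
\]
By Theorem \ref{thm:optimal}, $A_{X_0,\Delta_0}(u_N)\ge\lambda S(u_N)$. The terms linear in $N$ cancel because $A_{X,\Delta}(v)=\lambda S(v)$, and the lemma follows.
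\end{proof}

\begin{lem}\label{lem:height}
We have $j\ge\iota$.
\end{lem}

\begin{proof}
By \eqref{eq:height}, the zero locus of $\fa$ in $X_0$ has a component $\Gamma$ of codimension $j$. Near the generic point of $\Gamma$, take the index one cover of $H_0$. It is \'etale in codimension one. On this cover the elements of $B_{1,0}$ become functions in the maximal ideal $\fm$, so the pullback of $\fb$ lies in the integral closure of $\fm^l$. By (A), $\lct_\Gamma(X_0,\Delta_0;\fb)\le j/l$.

This threshold is computed on a $\bG_m$-equivariant log resolution. So there is an invariant divisorial valuation $u$ with
\[
\theta(u)>0\qquad\text{and}\qquad A_{X_0,\Delta_0}(u)\le j\,\theta(u).
\]
We have $u(g^\alpha f_\beta)\ge|\alpha|\,\theta(u)$, so Lemma \ref{lem:free} gives $S(u)\ge j\theta(u)/(n+1)$. Lemma \ref{lem:twist} now yields $j\ge\tau j+r-\lambda$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
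We have shown that $Z$ is normal. The dimension bound follows from \eqref{eq:height} and Lemma \ref{lem:height}. Assume now that $\dim Z>0$.

Lift each $f_\beta$ to a homogeneous element $\tilde f_\beta\in R$ with initial form $f_\beta$. The products $G^\alpha\tilde f_\beta$ of degree $m$ form a basis of $R_m$ compatible with $v$. The corresponding basis type divisor is
\[
D_m=c_m\sum_{i=1}^j\{G_i=0\}+D'_m,\qquad 0\le D'_m\sim_\bQ(1-jc_m)H .
\]
Since $v(G_i)=0$, we have $v(D'_m)=S_m(v)$.

Fix $b$ such that $\cI_Z(bH)$ is globally generated, and let $0<\epsilon<1$. Choose a rational number $\lambda'\in(\lambda-\epsilon,\lambda)$ close to $\lambda$, and then $m\gg0$, so that
\[
\lambda'<\delta_m(H),\qquad \Big|c_m-\frac1{n+1}\Big|<\epsilon,\qquad A_{X,\Delta}(v)-\lambda'S_m(v)<\epsilon\, v(\cI_Z).
\]
The pair $(X,\Delta+\lambda'D'_m)$ is klt. The threshold $t$ of $\cI_Z$ with respect to this pair, at the generic point of $Z$, is less than $\epsilon$.

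Let $M$ be a general member of $|\cI_Z(bH)|$. Then $(X,\Delta+\lambda'D'_m+tM)$ is klt outside $Z$, and is lc but not klt at the generic point of $Z$. By (B), there is $\Theta_Z\ge0$ such that
\[
-K_Z\sim_\bQ\Theta_Z+\big(r-\lambda+\tau j+O(\epsilon)\big)H|_Z,
\]
where the implied constant does not depend on $\epsilon$. By Lemma \ref{lem:height},
\[
r-\lambda+\tau j\ge r-\lambda+\tau\iota=\iota .
\]
Given $s<\iota$, the coefficient of $H|_Z$ therefore exceeds $s$ once $\epsilon$ is small.
\end{proof}

\begin{cor}\label{cor:delta}
Let $Z$ be an optimal destabilizing center of dimension $k$. Then
\[
\delta(X,\Delta)\ge\frac{(n+1)(r-k-1)}{r(n-k)}.
\]
If $k<\iota$, then $(Z,H|_Z)\cong(\bP^k,\cO(1))$.
\end{cor}

\begin{proof}
The inequality $k+1\ge\iota$ says that $(k+1)(1-\tau)\ge r-(n+1)\tau$. This is equivalent to $\tau(n-k)\ge r-k-1$, which is the first statement.

Suppose that $0<k<\iota$. Let $C\subseteq Z$ be the curve cut out by $k-1$ general members of $|H|$. It is smooth and connected, and it lies in the smooth locus of $Z$. By Theorem \ref{thm:index},
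\[
2g(C)-2\le(k-1-\iota)\,(H^k\cdot Z)<-(H^k\cdot Z).
\]
Hence $H^k\cdot Z=1$. So $k+1$ general sections of $H$ define a finite birational morphism $Z\to\bP^k$, which must be an isomorphism.
\end{proof}

\begin{expl}\label{ex:sharp}
Let $0\le k\le n-2$ and $a\ge2$. Take $X=\bP(1^{n-k},a^{k+1})$ and $H=\cO(a)$, so that $r=k+1+\frac{n-k}a$. The stability threshold of a toric variety is computed by a toric prime divisor \cite[Section 7]{BJ}. A coordinate divisor of weight $w$ has $A=1$ and $S=\frac a{w(n+1)}$. Thus $\tau=1/a$ and $\iota=k+1$.

Both $A$ and $S$ are linear on the cone spanned by the divisors of weight one. So their intersection $\bP^k$ is an optimal destabilizing center. The bounds in Theorem \ref{thm:index} and Corollary \ref{cor:delta} are therefore sharp.
\end{expl}

\section{Fundamental forms and the position of the centers}\label{sec:position}

In this section $X$ is a Fano manifold of dimension $n$ and $L=-K_X$. Fix $m$ with $mL$ very ample, and put $V=H^0(X,mL)$ and $N=\dim V$. The order of vanishing at $x\in X$ filters $V$, with graded pieces
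\[
\gr^i_xV\subseteq\Sym^i\Omega_{X,x}\otimes L_x^{m}.
\]
Let $r_i$ be the dimension of $\gr_x^iV$ at a general point. Put $q=\sum_i i\,r_i$, so that $s_m=q/(mN)$.

\begin{defn}
The spaces $\gr^i_xV$ are the \emph{fundamental forms} of $|mL|$ at $x$. They have the \emph{generic dimensions} if $\dim\gr^i_xV=r_i$ for all $i$. In that case, after trivializing $L_x$, the line $\bigotimes_i\det\gr^i_xV$ lies in
\[
W(\Omega_{X,x}):=\bigotimes_i\Lambda^{r_i}\Sym^i\Omega_{X,x}.
\]
We call the forms \emph{semistable} if some homogeneous $\SL_n$-invariant polynomial $f$ on $W$, of positive degree, is nonzero on this line.
\end{defn}

\begin{thm}\label{thm:wronskian}
Let $f$ be a homogeneous $\SL_n$-invariant polynomial of degree $d>0$ that is nonzero on the fundamental forms at a general point. Then $s_m\le n$, and there is an effective divisor $\Phi_f\sim_\bQ(1-\frac{s_m}n)L$ such that
\[
S_m(E)\le\frac{s_m}n A_X(E)+\ord_E(\Phi_f)
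\]
for every divisor $E$ over $X$. The support of $\Phi_f$ avoids every point at which the fundamental forms have the generic dimensions and $f$ is nonzero on them.
\end{thm}

\begin{proof}
We first construct the Wronskian. Choose $p$ with $r_i=0$ for $i>p$. Let $\cP=\cP^p(L^m)$ be the bundle of principal parts. It is filtered by subbundles with graded pieces $\Sym^i\Omega_X\otimes L^m$. This induces a filtration $F^\bullet$ of $\Lambda^N\cP$ by total order, again by subbundles.

Let $\sigma_1,\dots,\sigma_N$ be a basis of $V$, and consider
\[
j^p\sigma_1\wedge\dots\wedge j^p\sigma_N\in H^0(X,\Lambda^N\cP).
\]
Up to a nonzero constant, this section does not depend on the basis. Using a basis adapted to a general point, we see that it lies in $F^q$ generically, and hence everywhere. For the same reason, its image in $F^q/F^{q+1}$ lies in the summand $W(\Omega_X)\otimes L^{mN}$. Call this image $w$. At every point $x$ with the generic dimensions, $w(x)$ is a nonzero vector of $\bigotimes_i\det\gr_x^iV$.

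The polynomial $f$ transforms under $\mathrm{GL}_n$ by the character $\det^{dq/n}$. So $f(w)$ is a nonzero section of $\omega_X^{dq/n}\otimes L^{dmN}$. Define
\[
\Phi_f=\frac1{dmN}\{f(w)=0\}\sim_\bQ\Big(1-\frac{s_m}n\Big)L .
\]
Since $\Phi_f$ is effective, $s_m\le n$. The statement about its support is clear from the construction.

Now let $E$ be a smooth prime divisor on a smooth birational model $\pi\colon Y\to X$. We work at the generic point of $E$ and trivialize $L$ near the generic point of the center of $E$. Choose local coordinates $y_1,\dots,y_n$ with $E=\{y_1=0\}$, and set
\[
\partial_1=y_1\frac{\partial}{\partial y_1},\qquad \partial_i=\frac{\partial}{\partial y_i}\quad(i>1).
\]
These derivations commute, and none of them lowers $\ord_E$. They are dual to the frame $dy_1/y_1,dy_2,\dots,dy_n$ of $\Omega_Y(\log E)$.

Over the function field, the operators $\partial^\alpha/\alpha!$ with $|\alpha|\le p$ give coordinates on $\cP$ compatible with its filtration. So, up to nonzero constants, the coordinates of $w$ in the logarithmic frame are determinants
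\[
\det\big(\partial^{\alpha_a}\sigma_b\big)_{1\le a,b\le N},
\]
in which exactly $r_i$ of the multi-indices $\alpha_a$ have length $i$. Choose the basis to be compatible with $\ord_E$. Each determinant then has order at least
\[
\sum_b\ord_E(\sigma_b)=mN\,S_m(E).
\]

Let $\eta=\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_n$. It follows that $\pi^*f(w)=h\cdot\eta^{dq/n}$ with
\[
\ord_E(h)\ge dmN\,S_m(E).
\]
A local generator of $\omega_X$ pulls back to $y_1^{A_X(E)}\eta$ times a unit. Therefore
\[
\ord_E(h)=dmN\,\ord_E(\Phi_f)+\frac{dq}nA_X(E).
\]
Dividing by $dmN$ gives the inequality.
\end{proof}

\begin{cor}\label{cor:position}
Suppose that the fundamental forms of $|mL|$ at $x$ have the generic dimensions and are semistable, for infinitely many $m$. Then
\[
\delta_x(X)=\frac n{S(\ord_x)}\ge1 .
\]
In particular, no optimal destabilizing center contains $x$.
\end{cor}

\begin{proof}
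For each such $m$, we have $s_m=S_m(\ord_x)$, and we can choose $f$ with $x\notin\mathrm{Supp}\,\Phi_f$. If the center of $E$ contains $x$, then $\ord_E(\Phi_f)=0$. Theorem \ref{thm:wronskian} gives
\[
S_m(E)\le\frac{S_m(\ord_x)}nA_X(E)\le A_X(E).
\]
Letting $m\to\infty$, we get $\delta_x(X)\ge n/S(\ord_x)\ge1$. The blowup of $x$ attains the first bound. The last statement follows from Lemma \ref{lem:divisorial}.
\end{proof}

\begin{cor}
Suppose that for infinitely many $m$ there is an invariant $f$ as in Theorem \ref{thm:wronskian} such that either $s_m=n$, or the Calabi--Yau pair $\big(X,\frac n{n-s_m}\Phi_f\big)$ is lc. Then $X$ is K-semistable.
\end{cor}

\begin{proof}
If $s_m=n$, then $\Phi_f=0$. So in both cases $\ord_E(\Phi_f)\le(1-\frac{s_m}n)A_X(E)$ for all $E$. By Theorem \ref{thm:wronskian}, $S_m(E)\le A_X(E)$. Letting $m\to\infty$ gives $\delta(X)\ge1$.
\end{proof}

\begin{thebibliography}{GOST}

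\bibitem[AZ]{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[BJ]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLX]{BLX} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BLZ]{BLZ} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022).

\bibitem[CDD]{CDD} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[FO]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015).

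\bibitem[K+]{K+} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Li]{Li} C.~Li, \emph{$G$-uniform stability and K\"ahler--Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022).

\bibitem[LX]{LX} C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018).

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

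\bibitem[Zhu]{Zhu} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
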